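\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\numberwithin{equation}{section}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[Proper maps of product domains without Condition R]{Proper holomorphic maps between equidimensional product domains without Condition R}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a proper holomorphic map between equidimensional products of bounded domains with $\Cc^1$ boundaries is, up to a permutation, a product of proper maps between the factors. Neither pseudoconvexity nor Condition R is needed, and the statement is false for Lipschitz boundaries. For smoothly bounded pseudoconvex factors, the map is smooth up to the boundary as soon as it is Lipschitz. For a biholomorphism with arbitrary smoothly bounded factors, it suffices that the map and its inverse be H\"older continuous of order greater than $1/2$.
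\end{abstract}
\maketitle

\section{Introduction}

\subsection{Proper maps of product domains}
Let $D=D^1\times\dots\times D^k$ and $G=G^1\times\dots\times G^l$ be domains in the same space $\cx^n$, all of whose factors are bounded. The word `smooth' will mean $\Cc^\infty$. A domain satisfies \emph{Condition R} if its Bergman projection preserves smoothness up to the boundary. Chakrabarti and Verma \cite{CV} proved that if all factors are smoothly bounded, and each $D^i$ is pseudoconvex and satisfies Condition R, then every proper holomorphic map $D\to G$ splits as a product and is smooth on $\overline D$. Our main result is the following.

\begin{thm}\label{main}
Suppose that each $D^i$ and each $G^j$ has $\Cc^1$ boundary, and let $f:D\to G$ be a proper holomorphic map. Then:
\begin{enumerate}[(i)]
\item $k=l$.
\item After a permutation of the factors of $G$, we have $\dim D^i=\dim G^i$ and $f=f^1\times\dots\times f^k$, where each $f^i:D^i\to G^i$ is proper.
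\item If the factors are smoothly bounded, then $f$ extends smoothly to $\overline D$ provided that for each $i$ one of the following holds:
\begin{enumerate}[(a)]
\item $D^i$ is pseudoconvex and $f^i$ is Lipschitz;
\item $f^i$ is biholomorphic, and $f^i$ and its inverse are H\"older continuous of some order greater than $1/2$;
\item $D^i$ is pseudoconvex and satisfies Condition R.
\end{enumerate}
\end{enumerate}
\end{thm}

\noindent\emph{Remark:} In (i) and (ii), `$\Cc^1$' cannot be weakened to `Lipschitz'. The bidisc is a single Lipschitz domain, and the identity maps it onto a product of two discs.

\subsection{Splitting and boundary regularity}
Splitting theorems go back to Remmert and Stein \cite{RS}. Their method was developed in \cite{Ri,Li,Za} for factors whose boundaries contain no analytic discs, and in \cite{Ja} for Riemann surfaces. It can be localized near the strongly pseudoconvex points of a $\Cc^2$ boundary. A $\Cc^1$ boundary, however, may contain analytic discs in every open piece. We obtain (i) and (ii) from two theorems of a different kind. The first has no boundary hypothesis. It is an analogue for proper maps of the rigidity and cancellation theorems for biholomorphisms in \cite{Ca,Pe,Ur}.

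\begin{thm}\label{refine}
Let the $D^i$ and $G^j$ be arbitrary bounded domains, let $f=(f_1,\dots,f_l):D\to G$ be proper, and let $n_{ij}$ be the generic rank of $\partial f_j/\partial z_i$, where $z_i\in D^i$. There are irreducible analytic subsets $A_{ij}\subset D^i$ and $B_{ij}\subset G^j$ of dimension $n_{ij}$, and proper surjective holomorphic maps
\[
\textstyle\prod_i A_{ij}\to G^j,\qquad D^i\to\prod_j B_{ij}.
\]
\end{thm}

\begin{thm}\label{indec}
Let $\Omega\subset\cx^n$ be a bounded domain with $\Cc^1$ boundary, and let $A,B$ be irreducible analytic subsets of bounded domains, both of positive dimension. Then no irreducible analytic set $V\subset\Omega\times A\times B$ projects properly onto both $\Omega$ and $A\times B$.
\end{thm}

In particular the bidisc has no bounded realization with $\Cc^1$ boundary. The closest earlier result that we know is due to Zimmer \cite{Zi}: a bounded symmetric domain with a $\Cc^{1,1}$ realization is a ball.

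Case (c) of (iii) rests on the following generalization of Fefferman's theorem.

\begin{result}[\cite{BC,DF}]\label{BC}
A proper holomorphic map between smoothly bounded pseudoconvex domains in $\cx^n$ is smooth up to the boundary if its source satisfies Condition R.
\end{result}

Cases (a) and (b) come from a theorem in which the Bergman projection plays no role.

\begin{thm}\label{reg}
Let $f:D\to G$ be a proper holomorphic map between smoothly bounded domains in $\cx^n$. Then $f\in\Cc^\infty(\overline D)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ is pseudoconvex and $f$ is Lipschitz;
\item $f$ is biholomorphic, and $f$ and $f^{-1}$ are H\"older continuous of order $s>1/2$.
\end{enumerate}
\end{thm}

Smoothness was deduced from lower regularity in \cite{NWY} for strongly pseudoconvex boundaries. Further conditional results for biholomorphisms are due to Lempert \cite{Le} and Krantz \cite{Kr}. To our knowledge they cover neither branched maps nor arbitrary smoothly bounded domains.

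\subsection{General remarks}
Chakrabarti and Verma ask whether Condition R can be dropped from their theorem. Theorem~\ref{main} answers this for the number of factors and for the splitting. We do \emph{not} prove unconditional smooth extension. By (ii), that statement is equivalent to the standing conjecture for $k=l=1$. Theorem~\ref{reg} reduces the conjecture to a Lipschitz estimate, or to H\"older estimates in the biholomorphic case.

Several devices below are borrowed. Lemma~\ref{SW} is a case of the Singer--Wermer theorem \cite{SW}. The duality in Lemma~\ref{ext} is familiar from the theory of stationary discs. The powers of a peak function in Section~\ref{sec-C1} are used as in Carleman's formula, and Lemma~\ref{mean} adapts Wolff's device from the corona theorem. The weights in Section~\ref{sec-reg} are modelled on those of Kohn \cite{Ko}.

Sections~\ref{sec-finite}, \ref{sec-C1} and \ref{sec-reg} prove Theorems~\ref{refine}, \ref{indec} and \ref{reg} respectively. Section~\ref{sec-proof} deduces Theorem~\ref{main}.

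\section{Finite maps of product domains}\label{sec-finite}

\subsection{Traces}
We write $H^\infty$ for the bounded holomorphic functions. Let $p:V\to W$ be a finite surjective holomorphic map of degree $d$ between irreducible normal spaces, and let $g\in H^\infty(V)$. Symmetric polynomials in the $d$ values of $g$ on a fibre belong to $H^\infty(W)$. Examples are the trace $\Tr_pg$, the norm $\Nm_pg$, the coefficients of the monic polynomial $Q$ having these values as roots, and the discriminant of $Q$. The map $p$ is unbranched wherever this discriminant is nonzero. For $\psi\in H^\infty(V)$, Lagrange interpolation gives
\begin{equation}\label{lagrange}
\psi\cdot Q'(g)=\sum_{j<d}(c_j\circ p)\,g^j,
\end{equation}
where the $c_j\in H^\infty(W)$ depend linearly and boundedly on $\psi$.

\subsection{Common refinement}

\begin{lem}\label{SW}
If a holomorphic vector field $Z$ on a bounded domain $U$ satisfies $\|Zg\|_\infty\le C\|g\|_\infty$ for all $g\in H^\infty(U)$, then $Z=0$.
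\end{lem}
\begin{proof}
For $\tau\in\cx$ and $a\in U$, the functional $g\mapsto(e^{\tau Z}g)(a)$ is a character of $H^\infty(U)$, so it has norm one. The entire function $\tau\mapsto(e^{\tau Z}g)(a)$ is thus constant, and $Zg(a)=0$.
\end{proof}

\begin{lem}\label{product}
Let $X$ be an irreducible analytic subset of a product of domains. Suppose that, on a nonempty open set of regular points, $TX$ is the direct sum of its intersections with the tangent spaces of the factors, and that these have constant dimensions $d_i$. Then $X=\prod X_i$, with $X_i$ irreducible of dimension $d_i$.
\end{lem}
\begin{proof}
Near such a point $p$, the $i$-th projection has constant rank $d_i$ on $X$, so its image is a manifold $L_i$. Comparing dimensions gives $X=\prod L_i$ near $p$. Let $X_i$ be the irreducible component containing $L_i$ of the $i$-th slice of $X$ through $p$. The irreducible sets $X$ and $\prod X_i$ agree near $p$, so they are equal.
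\end{proof}

\begin{proof}[Proof of Theorem~\ref{refine}]
Let $\Delta\in H^\infty(G)$ be the discriminant of a linear function that separates an unbranched fibre of $f$, and put $D^0=\{\Delta\circ f\ne0\}$. Let $P_i$ and $Q_j$ be the coordinate projections onto the factors of $D$ and $G$. On $D^0$ put $\Pi_j=(f')^{-1}Q_jf'$. We claim that $\Pi_j$ commutes with each $P_i$.

Write $z=(a,b)$ with $a\in D^i$. Fix $b_0$ such that $\Delta_0(a)=\Delta(f(a,b_0))$ is not identically zero, and fix a vector $e$ in the $b$-directions. For $\tau$ in a small disc independent of $a$, let $\gamma_a(\tau)\in G$ be obtained from $f(a,b_0)$ by replacing its $j$-th component with $f_j(a,b_0+\tau e)$. By the Schwarz lemma, $\Delta\circ\gamma_a\neq0$ for $|\tau|<c|\Delta_0(a)|$, with $c>0$ independent of $a$. On this disc $\gamma_a$ lifts to $D$ through $(a,b_0)$. The $D^i$-component of the lift has derivative $P_i\Pi_j(a,b_0)e$ at $0$. By Cauchy's estimate, the vector field
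\[
Z(a)=\Delta_0(a)\,P_i\Pi_j(a,b_0)e
\]
satisfies $|Zg|\le\|g\|_\infty/c$ for $g\in H^\infty(D^i)$. It therefore extends across $\{\Delta_0=0\}$, and it vanishes by Lemma~\ref{SW}. Hence $P_i\Pi_jP_{i'}=0$ for $i\ne i'$, which proves the claim.

It follows that $\cx^n=\bigoplus_{i,j}\operatorname{im}(P_i\Pi_j)$ on $D^0$. The idempotent $P_i\Pi_j=(f')^{-1}Q_jf'P_i$ has constant rank $n_{ij}$ there. Apply Lemma~\ref{product} to a component, meeting $D^0$, of the set on which all $f_{j'}$ with $j'\ne j$ take fixed values. This component is a product $\prod_iA_{ij}$. It has the dimension of $G^j$ and $f_j$ is proper on it, so $f_j$ maps it onto $G^j$. Apply the lemma also to $f(D^i\times\{b_0\})$, which is irreducible and analytic by Remmert's theorem. This set is a product $\prod_jB_{ij}$.
\end{proof}

\section{Domains with $\Cc^1$ boundary}\label{sec-C1}

Suppose that a set $V$ as in Theorem~\ref{indec} exists. We will show that the complex normal of $\partial\Omega$ extends holomorphically to the interior near a peak point, and then that this is impossible.

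\subsection{Notation}
Replace $A,B,V$ by their normalizations. A point of $A$ or $B$ will be called regular if it is regular in the original set. We have finite surjections $w:V\to\Omega$ and $\pi=(a,b):V\to A\times B$, of degrees $d'$ and $d$, and $n\ge2$. Functions on $\Omega$ are also regarded as functions on $V$.

Choose a linear function of $w$ separating the $d$ points of a generic fibre of $\pi$. Choose a centre far away in the direction opposite to its gradient, and let $q$ be a point of $\overline\Omega$ farthest from this centre. After a complex similarity, $\Omega$ lies in the unit ball, $q=e_n$, and $w_n$ separates the chosen fibre. Put $h=(1+w_n)/2$. Then $|h|<1$ on $\overline\Omega\setminus\{q\}$.

For $y\in A\times B$ let
\[
\sigma(y;\lambda)=\prod_{\pi(p)=y}(\lambda-h(p))=\sum_{j\le d}\sigma_j(y)\lambda^j,
\]
and let $\mathfrak d(y)$ be its discriminant. Let $\Delta_1$ be the discriminant, with respect to $w$, of a linear function $\ell(a,b)$ separating a generic fibre of $w$. Put
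\[
\Delta=\Delta_1\Nm_w(\mathfrak d\circ\pi),\qquad \mathfrak D=\Nm_\pi\Delta,\qquad J(p)=\partial_\lambda\sigma(\pi(p);h(p)).
\]
These bounded holomorphic functions are not identically zero, and $\Delta/J\in H^\infty(V)$. A lower bound for $|\mathfrak D\circ\pi|$ at a point gives lower bounds for $|\Delta_1|$ and $|\mathfrak d\circ\pi|$ there. Let $P^0$ be the set of pairs of regular points at which $\mathfrak D\ne0$, and let $V^0=\pi^{-1}(P^0)$. Both $w$ and $\pi$ are locally biholomorphic on $V^0$.

Let $\rho$ be a $\Cc^1$ defining function of $\Omega$, and let $\nu=(\partial\rho/\partial w_j)_j$, normalized so that $\nu(q)=e_n$. We write $\nu\cdot W=\sum\nu_jW_j$. Choose $0<\theta_0<1$ such that on $K=\overline\Omega\cap\{|h|\ge\theta_0\}$ we have $\Re\nu_n\ge1/2$ and the continuous function
\[
m=\nu_1/\nu_n
\]
satisfies $|m|\le1$. Fix $\theta_0<\theta_1<\theta<\theta_2<1$.

\subsection{The normal along discs in the boundary}

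\begin{lem}\label{ext}
Let $\varphi:\overline\D\to\partial\Omega\cap K$ be continuous, and holomorphic on $\D$. Suppose that $m\circ\varphi|_\T\notin H^\infty$, where $\T=\partial\D$. Then each $x\in\varphi(\D)$ has a neighbourhood $U$ such that every $g\in H^\infty(\Omega)$ extends holomorphically from $U\cap\Omega$ to $U$, with norm at most $C\|g\|_\infty$.
\end{lem}
\begin{proof}
We may assume $x=\varphi(0)$. There is a polynomial map $W$ with $W(0)=0$ and $\Re\nu(\varphi)\cdot W<0$ on $\T$. Otherwise the Hahn--Banach theorem gives a positive measure $\mu\ne0$ on $\T$ such that each $\nu_j(\varphi)\mu$ annihilates the polynomials vanishing at $0$. By the F.~and M.~Riesz theorem, $\nu_j(\varphi)\mu$ has a density $F_j\in H^1$. Since $\Re F_n\ge0$, the function $F_n$ is outer. Then $F_1/F_n$ is in the Smirnov class and has the bounded boundary values $m\circ\varphi$. So it lies in $H^\infty$, contrary to hypothesis.

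Consider $\varphi_s=\varphi+\epsilon(W-se_n)$ for $0\le s\le S$, with $S$ large and then $\epsilon$ small. All boundaries $\varphi_s(\T)$ lie in a compact subset of $\Omega$, and $\varphi_S(\overline\D)\subset\Omega$. The centres $x-\epsilon se_n$ lie in $\Omega$ for $s>0$. By the continuity principle, the Cauchy estimates for $g$ on that compact set also hold at the centres. The Taylor series at a centre close to $x$ gives the extension.
\end{proof}

\begin{lem}\label{leaf}
Let $\beta$ embed a disc $O$ holomorphically in the regular part of $B$, and let the sequence $a_i$ leave every compact subset of $A$. Let $p_i:O\to V^0$ be holomorphic, with $\pi\circ p_i=(a_i,\beta)$ and $|\mathfrak D(a_i,\beta)|\ge c>0$. If $w\circ p_i\to\varphi$ locally uniformly and $\varphi(O)\subset K$, then $m\circ\varphi$ is holomorphic.
\end{lem}
\begin{proof}
By properness, $\varphi(O)\subset\partial\Omega$. If the conclusion fails, Morera's theorem gives a disc $O'\Subset O$ to which Lemma~\ref{ext} applies. We show that $m\circ\varphi$ is nevertheless holomorphic near each $\tau_0\in O'$, which contradicts the choice of $O'$.

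Put $x=\varphi(\tau_0)$ and $b_0=\beta(\tau_0)$, and take $U$ as in Lemma~\ref{ext}. We shrink $U$ as needed. The extension of $\Delta_1$ is nonzero at $x$, so the values of $\ell$ extend to $d'$ distinct holomorphic functions on $U$. Hence $V$ splits into sheets over $U\cap\Omega$. Choose a sheet $p:U\cap\Omega\to V$ containing infinitely many of the points $p_i(\tau_0)$. By \eqref{lagrange}, $\psi\circ p$ extends to $U$ for every $\psi\in H^\infty(V)$, linearly and boundedly in $\psi$. In particular $b\circ p$ extends to a map $\tilde b:U\to B$ with $\tilde b(x)=b_0$.

Now treat $b$ near $b_0$ as a holomorphic parameter. The coefficients of $\sigma(a(p(w)),b;\cdot)$ extend to $w\in U$. So do the coefficients in \eqref{lagrange} that express the coordinates of $\Omega$ through $h$ on the fibre $\pi^{-1}(a(p(w)),b)$. At $(x,b_0)$ the extended polynomial has $h(x)$ as a simple root, because $|\mathfrak d(a_i,b_0)|$ is bounded below. Following this root gives a holomorphic map $\Gamma(w,b)$ near $(x,b_0)$. For $w\in\Omega$, its value is the projection to $\Omega$ of the point of that fibre at which $h$ is near $h(x)$. Consequently
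\[
\Gamma(w,b)\in\Omega\ \text{ for }w\in\Omega,\qquad \Gamma(w,\tilde b(w))=w,\qquad \Gamma(x,\beta(\tau))=\varphi(\tau).
\]

Choose a chart of $B$ in which $\beta(\tau)=b_0+(\tau-\tau_0)e$, and put $\Gamma_\tau(w)=\Gamma(w,\tilde b(w)+(\tau-\tau_0)e)$. Then $\Gamma_{\tau_0}$ is the identity, and $\rho\circ\Gamma_\tau$ has a local maximum on $\overline\Omega$ at $x$. Thus $\nu(\varphi(\tau))$ is proportional to $\nu(x)\Gamma_\tau'(x)^{-1}$, which is holomorphic in $\tau$.
\end{proof}

\subsection{Extension of the normal}
Call a holomorphic disc $\alpha:\D\to A$ \emph{radially proper} if, for almost every $\zeta\in\T$, the point $\alpha(r\zeta)$ leaves every compact set as $r\to1$. This property is invariant under automorphisms of $\D$.

Such discs are plentiful. Cut $A$ transversally at a regular point by an affine subspace so as to get a curve, and uniformize the normalization of the component through that point. Radial limits of the resulting bounded map exist almost everywhere, and by path lifting none lies on the curve. In particular, in a chart of $A$ given by linear functions, every coordinate line is locally parametrized by a radially proper disc. We call $\alpha\times\beta:\D^2\to A\times B$ \emph{admissible} if $\alpha$ and $\beta$ are radially proper and its centre lies in $P^0$.

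Let $\chi$ be a smooth function on $\cx$ supported in $\{|\lambda|>\theta_0\}$ and equal to $1$ for $|\lambda|\ge\theta_1$. For integers $k\ge0$ put
\[
U_k=\Tr_\pi\bigl(h^k\chi(h)\,m\bigr).
\]
This is a continuous function of the unordered $d$-tuple $w(\pi^{-1}(y))\in\overline\Omega^{\,d}$, and that tuple is determined by bounded holomorphic functions of $y$. Hence, on an admissible bidisc, $U_k(\zeta,\eta)$ has radial limits for almost every $\zeta\in\T$ and all $\eta\in\D$. The same holds with the variables exchanged, and the two iterated limits agree almost everywhere on $\T^2$. Let $\Ps$ denote the Poisson integral. The constants below are independent of $k$ and of the bidisc.

\begin{lem}\label{mean}
For almost every $\zeta\in\T$, every polynomial $g$ and every $\eta\in\D$,
\[
\bigl|\Ps[gU_k(\zeta,\cdot)](\eta)-g(\eta)U_k(\zeta,\eta)\bigr|\le C\theta^k\bigl(1+\Ps[|g|^2](\eta)\bigr).
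\]
The same holds with the variables exchanged.
\end{lem}
\begin{proof}
Choose a smooth real function $\tilde\chi$ supported in $\{|\lambda|>\theta_0\}$ and equal to $1$ on the support of $\chi$. For $|x|\le1$, $|y|\le1$ and $g\in\cx$ put
\[
\Theta(x,y,g)=\Re\bigl(gx^k\chi(x)y\bigr)+C_1\theta^k\bigl(\tilde\chi(x)^2|y|^2+C_2|x|^2+|g|^2+|gx|^2\bigr).
\]
For large $C_2$, the Levi form of the last bracket dominates a multiple of
\[
\tilde\chi^2|dy|^2+(1+|g|^2)|dx|^2+|dg|^2.
\]
The Levi form of the first term is supported where $\nabla\chi\ne0$, and is $O((k+1)\theta_1^k)$ times this expression. So $\Theta$ is plurisubharmonic for large $C_1$. It is independent of $y$ near $\{|x|\le\theta_0\}$.

For almost every $\zeta$, the point $\alpha(r\zeta)$ leaves every compact set and the radial limit $\mathfrak D(\zeta,\cdot)$ is not identically zero. Off a discrete set of $\eta$, the limiting $d$-tuple then consists locally of holomorphic maps $\varphi$, and Lemma~\ref{leaf} applies to each of them where $|h\circ\varphi|>\theta_0$. Therefore $\sum_\varphi\Theta(h\circ\varphi,m\circ\varphi,g)$ is subharmonic off this discrete set. It is bounded and continuous, so it is subharmonic on $\D$ and is majorized by the Poisson integral of its boundary values. Multiplying $g$ by unimodular constants gives the estimate.
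\end{proof}

\begin{prop}\label{field}
On $V'=V^0\cap\{|h|>\theta_2\}$ there is a bounded holomorphic map $X:V'\to\cx^n$ with first component $\Delta$ and with the following property. For every admissible bidisc and almost every $\zeta\in\T$, we have $\nu\cdot X\to0$ as $r\to1$, uniformly over the points of $V'$ above $(\alpha(r\zeta),\beta(0))$.
\end{prop}
\begin{proof}
On an admissible bidisc let $M_k$ be the Poisson integral of $U_k|_{\T^2}$, and let $H_k$ be the projection of $U_k|_{\T^2}$ onto the Hardy space $H^2(\D^2)$. Lemma~\ref{mean} with $g=1$ gives
\begin{equation}\label{M}
M_k(\zeta,\eta)=\Ps[U_k(\cdot,\eta)](\zeta)+O(\theta^k)=\Ps[U_k(\zeta,\cdot)](\eta)+O(\theta^k).
\end{equation}
With $\eta=0$, $g(0)=0$ and $\|g\|_2=1$, the lemma shows that $U_k$ is within $O(\theta^k)$ in $L^2$ of the Hardy space in each variable. The two partial projections commute, so
\begin{equation}\label{H}
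\|U_k-H_k\|_{L^2(\T^2)}=O(\theta^k).
\end{equation}

At the centre, the middle expression in \eqref{M} depends only on $\alpha$ and $\beta(0)$, and the last depends only on $\alpha(0)$ and $\beta$. Changing one disc at a time, we see that $M_k(0,0)$ is determined up to $O(\theta^k)$ by the centre $y\in P^0$. Write $M_k(y)$ for any such value. Since $\sum_j\sigma_jU_{k+j}=0$ and $M_k(0,0)=H_k(0,0)$, \eqref{H} gives
\[
\textstyle\sum_j\sigma_j(y)M_{k+j}(y)=O(\theta^k).
\]

Define $\tau_j\in H^\infty(V)$ by $\sigma(\pi(p);\lambda)=(\lambda-h(p))\sum_j\tau_j(p)\lambda^j$, and put $N_k=\sum_j\tau_j\,M_{k+j}\circ\pi$. The last estimate says that $N_{k+1}-hN_k=O(\theta^k)$. Thus $h^{-k}N_k$ converges on $V'$ to a bounded function $N$, independent of all choices, and
\begin{equation}\label{N}
N=h^{-k}N_k+O\bigl((\theta/\theta_2)^k\bigr).
\end{equation}
Near the centre of an admissible bidisc, \eqref{H} allows us to replace $M_k$ by the holomorphic function $H_k$. So $N$ is holomorphic along admissible bidiscs. It is then separately holomorphic in local coordinates, hence holomorphic.

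Over $\alpha\times\{\beta(0)\}$, \eqref{M} allows us to replace $M_k$ by $\Ps[U_k(\cdot,0)]$. This function has the same radial limits as $U_k(\cdot,0)$ almost everywhere. Moreover $\sum_j\tau_j\,U_{k+j}\circ\pi=h^kJm$ on $V'$. Letting $r\to1$ and then $k\to\infty$ in \eqref{N} gives $N-Jm\to0$. The map $X=\Delta\,(e_1-(N/J)e_n)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{indec}}
Let $\mathcal B$ be a ball of small radius $r_0$ about $q$, with $|h|>\theta_2$ on its closure, and put $R=\Omega\cap\mathcal B$. Let $w^*=q-\frac12r_0e_n$ and $\phi_\epsilon(w)=w+\epsilon(w^*-w)$. On $\partial\Omega\cap\overline{\mathcal B}$ we have $\Re\nu\cdot(w^*-w)=-r_0/2+o(r_0)$. So there is $c>0$ such that, for small $\epsilon$ and all $w\in R$,
\[
\rho(\phi_\epsilon w)\le-c\epsilon,\qquad \phi_\epsilon w\in R,\qquad \dist(\phi_\epsilon w,\partial R)\ge c\epsilon.
\]

Let $\theta_3<1$ be the maximum of $|h|$ on $\overline\Omega\cap\partial\mathcal B$. Fix $c_1>0$ with $4c_1\max(1,\sup|X|)<c$. For a given $k$ put $Y=(h/\theta_3)^kX$. Call a point $p\in V_R=V^0\cap w^{-1}(R)$ \emph{good} if
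\[
\phi_\epsilon(w(p))+tY(p)\in R\quad\text{for }|t|\le2c_1\epsilon.
\]
If $\epsilon$ is small in terms of $k$, then $p$ is good in each of two cases.
\begin{enumerate}
\item $|h(p)|^k\le2\theta_3^k$. Here $|tY|<c\epsilon$.
\item $|\nu\cdot Y|\le1$ at $p$. Unless (1) holds, $w(p)$ is at a definite distance from $\partial\mathcal B$, and $\rho(\phi_\epsilon w+tY)\le-c\epsilon+4c_1\epsilon+o(\epsilon)<0$.
\end{enumerate}

We claim that \emph{a bounded holomorphic function $\psi$ on $V_R$ which satisfies $|\psi|\le L$ at the good points satisfies it everywhere}. Given $p\in V_R$, take an admissible bidisc centred at $\pi(p)$. Let $u(\zeta)$ be the maximum of $L$ and of the values of $|\psi|$ at the points of $V_R$ above $(\alpha(\zeta),\beta(0))$. Points near $\partial\mathcal B$ are good by (1), so $u$ is bounded and subharmonic off a discrete set. By (2) and Proposition~\ref{field}, $u=L$ near the end of almost every radius. Hence $u\le L$, proving the claim.

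Let $g\in H^\infty(R)$, and let $\sum_jg_jt^j$ be the Taylor series of $t\mapsto g(\phi_\epsilon w+tY)$. Each $g_j$ is bounded and holomorphic on $V_R$. We have $|g_j|\le\|g\|_\infty(2c_1\epsilon)^{-j}$ at the good points, hence everywhere. For $|t|<c_1\epsilon$ the series therefore converges uniformly, and a second use of the claim bounds its sum by $\|g\|_\infty$. By Riemann's extension theorem,
\[
T_tg=\frac1{d'}\Tr_w\sum_jg_jt^j\qquad(|t|<c_1\epsilon)
\]
defines a holomorphic family of linear contractions of $H^\infty(R)$. It satisfies $T_0g=g\circ\phi_\epsilon$ and $T_t1=1$. The derivative of $T_tw_1$ at $t=0$ is $\Phi=(h/\theta_3)^k\Delta$.

Cauchy's estimate for $t\mapsto T_t^Mw_1$ now gives, for every $M$ and $w\in R$,
\[
\epsilon\,\Bigl|\sum_{i<M}(1-\epsilon)^{M-1-i}\,\Phi(\phi_\epsilon^iw)\Bigr|\le\frac1{c_1}.
\]
Letting $\epsilon\to0$ with $M\epsilon\to k^{-2}$, we obtain
\[
\Bigl|\int_0^{k^{-2}}e^{\tau-k^{-2}}\,\Phi\bigl(w^*+e^{-\tau}(w-w^*)\bigr)\,d\tau\Bigr|\le\frac1{c_1}.
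\]
Choose $w\in R$ with $|h(w)|>\theta_3$ and $\Delta(w)\ne0$. As $k\to\infty$, the left side is asymptotic to $k^{-2}|h(w)/\theta_3|^k|\Delta(w)|$, which tends to infinity. This contradiction proves the theorem.\qed

\section{Estimates near the boundary}\label{sec-reg}

In this section $f:D\to G$ is as in Theorem~\ref{reg}. Let $r$ and $\rho$ be smooth defining functions of $D$ and $G$, with $r$ the signed distance near $\partial D$. Put $\delta=\dist(\cdot,\partial D)$ and $v=\rho\circ f$. For $Y:D\to\cx^n$ write $Y\rho=\sum_k\rho_{w_k}(f)Y_k$. We use two classical facts about the Laplacian $\triangle$ on a smoothly bounded domain.
\begin{enumerate}
\item[(G1)] The Green function satisfies $|\nabla_z^2\mathcal G(z,y)|\le C\delta(y)|z-y|^{-2n-1}$ (see \cite{Ks}).
\item[(G2)] If $u\in\Cc(\overline D)$ vanishes on $\partial D$ and $|\triangle u|\le C\delta^{\alpha-1}$, with $0<\alpha<1$, then $u\in\Cc^{1,\alpha}(\overline D)$.
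\end{enumerate}

We first note that
\begin{equation}\label{comp}
C^{-1}\delta\le-v\le C\delta.
\end{equation}
In case (a) the upper bound is clear. Pseudoconvexity gives
\[
\textstyle\sum\rho_{j\bar k}Z_j\overline{Z_k}\ge-C|Z|\,(|Z\rho|+|\rho||Z|),
\]
so $\triangle v\ge-C(|\nabla v|+|v|)$, and the Hopf lemma gives the lower bound. In case (b) we may assume $s<1$. Then $\triangle v=O(\delta^{2s-2})$, so $v\in\Cc^{1,2s-1}(\overline D)$ by (G2). This and the same statement for $r\circ f^{-1}$ give \eqref{comp}.

\subsection{Weighted estimates}
Fix $0<a<b<2$. For parameters $t\ge1$, $0<\epsilon<1$ and $N\ge1$, put
\[
\omega(x)=\max(x^{-a},\epsilon x^{-b}),\qquad \Psi=|z|^2+|f|^2,\qquad E=Ne^{-t\Psi}\omega(\delta).
\]
The function $x^a\omega(x)$ is nonincreasing and $x^b\omega(x)$ is nondecreasing. Below, $C$ is independent of the three parameters, while $C_t$ and $\delta_t>0$ may depend on $t$ but not on $\epsilon$ or $N$. For a function $g$ that does not depend on the parameters, we write $g\prec E$ if
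\[
|g|\le C_tE\ \text{ on }D,\qquad |g|\le CE\ \text{ where }\delta\le\delta_t.
\]

Since $f$ is uniformly continuous, $e^{-t\Psi}$ varies by at most a factor $2$ over distances of order $\delta_t$. Also $N\le C_t\delta^aE$. Hence errors of size $C_tN$ are harmless, and $\delta^{-a'}\prec E$ for $a'<a$. Integration along normals shows that $\delta\nabla g\prec E$ implies $g\prec E$. For holomorphic $g$ the converse holds by Cauchy's estimates. In case (b), by \eqref{comp}, these remarks and the next two lemmas also hold with the roles of $D$ and $G$ exchanged.

\begin{lem}\label{green}
Let $u\in\Cc(\overline D)\cap\Cc^\infty(D)$ vanish on $\partial D$. If $\triangle u\prec E$ and $\delta\nabla\triangle u\prec E$, then $\nabla^2u\prec E$.
\end{lem}
\begin{proof}
Since $b<2$, $u$ is the Green potential of $\triangle u$. Fix $z$ near $\partial D$, and split $\triangle u$ by a cutoff supported in $B(z,\delta(z)/2)$. By interior estimates, the part in this ball contributes at most $CE(z)$ to $\nabla^2u(z)$. Consider next a dyadic shell $|y-z|\sim\varrho$, with $\varrho$ between $\delta(z)/4$ and a small multiple of $\delta_t$. By (G1) it contributes at most
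\[
\frac{CE(z)}{\omega(\delta(z))}\,\varrho^{-2}\int_0^{C\varrho}x\,\omega(x)\,dx\le CE(z)\Bigl(\frac{\delta(z)}{\varrho}\Bigr)^a.
\]
These bounds are summable. The remaining region contributes at most $C_tN$.
\end{proof}

The next lemma takes the place of Condition R.

\begin{lem}\label{gain}
Let $Y:D\to\cx^n$ be holomorphic, with $\delta Y\prec E$ and $Y\rho\prec E$. Then $\delta|Y|\le\eta(t)E$ where $\delta\le\delta_t$. Here $\eta(t)$ is independent of $\epsilon$ and $N$, and $\eta(t)\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
Fix $z_0$ close enough to $\partial D$. Put $w_0=f(z_0)$, $\Sigma=\{\frac12<\rho/\rho(w_0)<2\}\subset G$, and
\[
\tilde Y=\frac{\delta(z_0)}{E(z_0)}\exp\bigl(2t\langle z-z_0,z_0\rangle+2t\langle f-w_0,w_0\rangle\bigr)\,Y.
\]
By \eqref{comp}, on $f^{-1}(\Sigma)$ we have $|\tilde Y|\le Ce^{-t|f-w_0|^2}$ and $|\tilde Y\rho|\le C|\rho(w_0)|$. Let $\lambda$ be a linear functional of norm one, and let $1\le j\le\deg f$. The holomorphic vector field $Z=\Tr_f(\lambda(\tilde Y)^{j-1}\tilde Y)$ on $G$ satisfies
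\[
|Z|\le Ce^{-t|w-w_0|^2},\qquad |Z\rho|\le C|\rho(w_0)|\qquad\text{on }\Sigma.
\]
By the second bound, the integral curve $\gamma$ of $Z$ through $w_0$ exists and stays in $\Sigma$ for complex time $|\tau|\le1/(8C)$. By the first,
\[
\int_0^{|\gamma(\tau)-w_0|}e^{tx^2}dx\le\tfrac18.
\]
So $\gamma-w_0\to0$ uniformly as $t\to\infty$, and Cauchy's estimate gives $Z(w_0)\to0$. The numbers $\lambda(Z(w_0))$, for $1\le j\le\deg f$, are the power sums of the values of $\lambda(\tilde Y)$ on $f^{-1}(w_0)$. By Newton's identities these values tend to $0$, uniformly in $z_0$ and $\lambda$.
\end{proof}

We will use Lemma~\ref{gain} in the following way. Take finitely many holomorphic maps $Y=O(\delta^{-1-b})$, and choose
\begin{equation}\label{choice}
N=1+\max_Y\sup_D\frac{\delta|Y|e^{t\Psi}}{\omega(\delta)}<\infty.
\end{equation}
Then $\delta Y\prec E$. If we can show that each $Y\rho\prec E$, the lemma gives $N\le1+\eta(t)N+C_t$. Fixing $t$ with $\eta(t)\le1/2$ and letting $\epsilon\to0$, we conclude that
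\begin{equation}\label{improved}
Y=O(\delta^{-1-a}).
\end{equation}

Fix a finite family of smooth real vector fields $T=2\Re\sum T_j\partial_{z_j}$ on $\overline D$ that are tangent to $\partial D$ and span its tangent spaces. Near $\partial D$, their coefficient vectors $(T_j)$ span $\cx^n$ over $\cx$.

\subsection{From Lipschitz to smooth}
Assume that $f$ is Lipschitz and satisfies \eqref{comp}. We prove by induction on $m\ge1$ that
\begin{equation}\label{Pm}
\nabla^jf=O(\delta^{-a})\quad\text{for all }a>0\text{ and }j\le m.
\end{equation}
This holds for $m=1$, and its validity for all $m$ gives $f\in\Cc^\infty(\overline D)$.

Assume \eqref{Pm}. Take $0<a<1$ and $b=5/4$, and define $N$ by \eqref{choice} using all derivatives $Y=\partial^\beta f$ with $|\beta|=m+2$. Then $\nabla^{m+1}f\prec E$.

By a \emph{lower term} we mean a smooth function of $(z,f)$ times a product of derivatives of $f$ and $\overline f$, each of order at most $m+1$, with total order at most $m+2$. Every lower term $L$ satisfies $L\prec E$. Indeed, if one factor has order $m+1$, any other factor has order one and is bounded. Otherwise \eqref{Pm} applies to every factor. Cauchy's estimates for the factors likewise give $\delta\nabla L\prec E$.

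Let $u=T^1\cdots T^mv$, with each $T^i$ in our family. By \eqref{Pm}, $f\in\Cc^{m-1}(\overline D)$, so $T^2\cdots T^mv$ is continuous and vanishes on $\partial D$. Its Laplacian involves derivatives of $f$ of order at most $m$, so it is $O(\delta^{-1/2})$. By (G2), $u$ is continuous on $\overline D$ and vanishes on $\partial D$.

Since $f$ is holomorphic, $\triangle u$ is a sum of lower terms. Lemma~\ref{green} gives $\nabla^2u\prec E$. On the other hand, modulo lower terms,
\[
\partial_{z_i}\partial_{z_j}u=\sum T^1_{j_1}\cdots T^m_{j_m}\,\bigl(\partial_{z_i}\partial_{z_j}\partial_{z_{j_1}}\cdots\partial_{z_{j_m}}f\bigr)\rho.
\]
The coefficient vectors span $\cx^n$, so $(\partial^\beta f)\rho\prec E$ for all $|\beta|=m+2$. Now \eqref{improved} and one integration give \eqref{Pm} for $m+1$. This proves case (a) of Theorem~\ref{reg}.

\subsection{From H\"older to Lipschitz}
In case (b) it remains to show that $f$ is Lipschitz. Identify $D$ with $G$ by $w=f(z)$, and consider the Jacobian matrices $X=\partial w/\partial z$ and $X'=\partial z/\partial w$. Both are $O(\delta^{s-1})$, where $1/2<s<1$. Let $X_j$ be the $j$-th column of $X$, and put $\xi_j=X_j\rho=\partial v/\partial z_j$.

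We saw that $\xi_j\in\Cc^{2s-1}(\overline D)$. So $\xi_j$ is H\"older continuous in $w$ of order $\kappa=s(2s-1)$. On a ball in $G$ of radius $c\delta$, freezing the coefficients $\rho_{w_k}$ turns $\xi_j$ into a holomorphic function, with error $O(\delta^s)$. Cauchy's estimates then give
\begin{equation}\label{xi}
\nabla_w^i\xi_j=O(\delta^{\kappa-i}),\qquad i=1,2.
\end{equation}

Take $b=2-s$ and $\max(\frac12,2-2s^2)<a<b$. Note that $2-2s^2=b-\kappa$. Define $N$ by \eqref{choice}, using the second $w$-derivatives of the columns of $X$ together with the second $z$-derivatives of the columns of $X'$. Then $\nabla_wX\prec E$ and $\nabla_zX'\prec E$.

We claim that also $\nabla_wX'\prec E$. Along an inner normal of $D$, let $e$ be a constant complex tangential unit vector. Discs of radius $c\sqrt\delta$ in the direction $e$ stay at depth comparable to $\delta$, so $\delta^{1/2}\partial_e\nabla_zX'\prec E$. Since $a>1/2$, integration along the normal gives $\delta^{-1/2}\partial_eX'\prec E$. Now regard $\partial/\partial w_k$ as a vector in $z$-space. Its normal component is bounded, because $r\circ f^{-1}\in\Cc^1(\overline G)$. Its tangential component is $O(\delta^{-1/2})$. The claim follows.

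For $T$ in our family, the function $u=Tv=2\Re\sum T_j(z)\xi_j$ is continuous on $\overline G$ and vanishes on $\partial G$. In the rest of this paragraph all derivatives are taken in $w$. We have
\[
\triangle\xi_j=O(|\nabla X|+|X|),\qquad \nabla T_j=O(|X'|),\qquad \triangle T_j=O(|X'|^2).
\]
With \eqref{xi}, Leibniz's rule gives $\triangle u=O(|\nabla X|+\delta^{\kappa-b})$. Differentiating once more gives $\delta\nabla\triangle u=O(\delta|\nabla^2X|+|\nabla X|+\delta^{\kappa-b})$. Both are $\prec E$, so $\nabla^2u\prec E$ by Lemma~\ref{green}. The same computation shows that
\[
\partial_{w_k}\partial_{w_l}u=\sum_jT_j\,\bigl(\partial_{w_k}\partial_{w_l}X_j\bigr)\rho+O\bigl(|\nabla X|+|\nabla X'|+\delta^{\kappa-b}\bigr).
\]
Hence $(\partial_{w_k}\partial_{w_l}X_j)\rho\prec E$ for all $j,k,l$.

By symmetry, the corresponding estimate holds for $X'$ and $r$. Apply Lemma~\ref{gain} to $f$ and to $f^{-1}$. As in \eqref{improved}, we find that $\nabla_w^2X$ and $\nabla_z^2X'$ are $O(\delta^{-1-a})$.

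If $s>1/\sqrt2$, we may choose $a<1$, and two integrations show that $X$ is bounded. Otherwise they give $X,X'=O(\delta^{1-a})$, so $s$ may be replaced by any number less than $2s^2$. Since $s>1/2$, finitely many such replacements lead to $s>1/\sqrt2$. This completes the proof of Theorem~\ref{reg}.\qed

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Let $n_{ij}$, $A_{ij}$ and $B_{ij}$ be as in Theorem~\ref{refine}. Then $\sum_in_{ij}=\dim G^j$ and $\sum_jn_{ij}=\dim D^i$.

Suppose that a column of the matrix $(n_{ij})$ has two nonzero entries. Then $\prod_iA_{ij}$ is a product $A\times B$ of irreducible analytic sets of positive dimension. The graph of the proper surjection $A\times B\to G^j$ contradicts Theorem~\ref{indec}. In the same way, the graph of $D^i\to\prod_jB_{ij}$ shows that no row has two nonzero entries.

Each row and each column therefore has exactly one nonzero entry. So $k=l$, and after a permutation the matrix is diagonal, with $\dim D^i=n_{ii}=\dim G^i$. Since $\partial f_j/\partial z_i\equiv0$ for $i\ne j$, the map $f$ is a product. Its factors are proper because $f$ is. This proves (i) and (ii).

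For (iii), recall that the image of a pseudoconvex domain under a proper equidimensional holomorphic map is pseudoconvex. Each $f^i$ is thus smooth on $\overline{D^i}$, by Theorem~\ref{reg} in cases (a) and (b) and by Result~\ref{BC} in case (c). Hence $f$ is smooth on $\overline D$.\qed

\begin{thebibliography}{99}
\bibitem{BC} S.~Bell and D.~Catlin, \emph{Boundary regularity of proper holomorphic mappings}, Duke Math. J. 49 (1982), 385--396.
\bibitem{Ca} H.~Cartan, \emph{Sur les fonctions de $n$ variables complexes: les transformations du produit topologique de deux domaines born\'es}, Bull. Soc. Math. France 64 (1936).
\bibitem{CV} D.~Chakrabarti and K.~Verma, \emph{Condition R and proper holomorphic maps between equidimensional product domains}, arXiv:1204.0265.
\bibitem{DF} K.~Diederich and J.~E.~Forn\ae ss, \emph{Boundary regularity of proper holomorphic mappings}, Invent. Math. 67 (1982), 363--384.
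\bibitem{Ja} J.~Janardhanan, \emph{Proper holomorphic mappings between hyperbolic product manifolds}, arXiv:1105.2648.
\bibitem{Ko} J.~J.~Kohn, \emph{Global regularity for $\overline\partial$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. 181 (1973), 273--292.
\bibitem{Kr} S.~G.~Krantz, \emph{Smoothness to the boundary of biholomorphic mappings}, arXiv:1208.5751.
\bibitem{Ks} Ju.~P.~Krasovski\u{\i}, \emph{Isolation of singularities of the Green's function}, Math. USSR-Izv. 1 (1967), 935--966.
\bibitem{Le} L.~Lempert, \emph{On the boundary behavior of holomorphic mappings}, in Contributions to Several Complex Variables, Vieweg, 1986.
\bibitem{Li} E.~Ligocka, \emph{On proper holomorphic and biholomorphic mappings between product domains}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 28 (1980).
\bibitem{NWY} L.~Nirenberg, S.~Webster and P.~Yang, \emph{Local boundary regularity of holomorphic mappings}, Comm. Pure Appl. Math. 33 (1980), 305--338.
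\bibitem{Pe} K.~Peters, \emph{Starrheitss\"atze f\"ur Produkte normierter Vektorr\"aume endlicher Dimension und f\"ur Produkte hyperbolischer komplexer R\"aume}, Math. Ann. 208 (1974).
\bibitem{RS} R.~Remmert and K.~Stein, \emph{Eigentliche holomorphe Abbildungen}, Math. Z. 73 (1960), 159--189.
\bibitem{Ri} H.~Rischel, \emph{Holomorphe \"Uberlagerungskorrespondenzen}, Math. Scand. 15 (1964).
\bibitem{SW} I.~M.~Singer and J.~Wermer, \emph{Derivations on commutative normed algebras}, Math. Ann. 129 (1955), 260--264.
\bibitem{Ur} T.~Urata, \emph{Holomorphic automorphisms and cancellation theorems}, Nagoya Math. J. 81 (1981).
\bibitem{Za} D.~Zaitsev, \emph{Domains of polyhedral type and boundary extensions of biholomorphisms}, arXiv:math/9801042.
\bibitem{Zi} A.~Zimmer, \emph{Smoothly bounded domains covering compact manifolds}, arXiv:1910.05288.
\end{thebibliography}
\end{document}
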